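\documentclass[twocolumn,pre]{revtex4-2}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}
\title{A Cube-Root Law Limits the Violation of the Energy Fluctuation--Response Relation in Nonequilibrium Steady States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\d{{\rm d}}
\def\e{{\rm e}}
\def\Var{{\rm Var}}
\def\Ib{\mathcal{I}_\beta}
\def\RE{\partial_\beta\langle E\rangle}
\def\cA{\mathcal{A}}
\def\cW{\mathcal{W}}
\def\cD{\mathcal{D}}

\begin{abstract}
In equilibrium, the thermal response of the average energy is fixed by the energy fluctuations. In a nonequilibrium steady state this equality is replaced by a Cram\'er--Rao inequality, as Liu, Chetrite, and Barato recently pointed out. That inequality is one-sided, and it contains a Fisher information that depends on all transition rates. We prove the missing reverse inequality for finite Markov networks, arbitrarily far from equilibrium. It confines both the response and the Fisher information to explicit windows around the energy variance. With a common attempt frequency, the bound on the deviation depends only on the driving work, the number of driven states, and the number $M$ of links, whatever the energy barriers. Unequal attempt frequencies enter through the logarithm of their range. The bound grows as $M^{1/3}$, whereas existing thermodynamic bounds on the response to many barriers grow linearly with the size of the perturbed network. We study two models. A three-state ring shows that some condition on the attempt frequencies is necessary, and a layered network attains the cube-root law up to a constant factor.
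\end{abstract}

\maketitle

\section{Introduction}

For a system in equilibrium with a heat bath, a change of the inverse temperature $\beta$ only reweights the states according to their energy $E$. The response of the average energy is then given by its fluctuations, $-\RE=\Var(E)$. One can use this relation without knowing how fast the system moves or which barriers it has to cross.

Driving removes this simplicity. In a nonequilibrium steady state (NESS) \cite{seif12}, every barrier can affect the occupations, and the average energy can even decrease upon heating \cite{zia02}. Some statements nevertheless hold for all kinetics. Among them are fluctuation relations \cite{jarz97,lebo99}, thermodynamic uncertainty relations \cite{bara15,ging16}, and bounds on ratios of stationary probabilities in terms of heat \cite{maes13}.

General results on the response of a NESS fall into two groups. The first relates response to dynamical fluctuations, through identities \cite{agar72,baie09,seif10} or through inequalities that involve the activity or the entropy production rate \cite{dech20,ptas24,kwon25}, with recent frequency-domain and finite-time versions \cite{kwon26,vu26}. The second uses the structure of the network. Owen, Gingrich, and Horowitz bounded the response to a barrier by the cycle affinities \cite{owen20}, and refinements followed \cite{mart23,owen23,asly24}. Fancher and Horowitz have described the possible responses when the forces are unrestricted, and they name the inclusion of thermodynamic constraints as an open direction \cite{fanc26}. Temperature is a difficult parameter for this second group. It acts on all links at once, on each in proportion to the height of its barrier, so the resulting bounds grow with the barriers and linearly with the size of the network.

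Liu, Chetrite, and Barato \cite{liu26} observed that the Cram\'er--Rao bound (CRB)
\begin{equation}
|\RE|\le\sqrt{\Var(E)\,\Ib},
\label{eqCRB}
\end{equation}
where $\Ib$ is the Fisher information of the NESS with respect to $\beta$, reduces to the fluctuation--response relation in equilibrium. The kinetics is still present in Eq.~\eqref{eqCRB} through $\Ib$. Moreover, the CRB gives no lower bound on the response, does not fix its sign, and does not say how much driving is needed to break the equilibrium relation.

In this paper, we settle these three points for finite Markov networks by proving a reverse inequality. It bounds the violation of the fluctuation--response relation without reference to the Fisher information or the barriers. For a fixed number of driven states, the largest possible violation grows as the cube root of the number of links. Behind this law is a size-independent sum rule for the responses to individual barriers, which also improves the linear size dependence in Ref.~\cite{owen20}.

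Section~\ref{sec2} states and proves the inequality. Section~\ref{sec3} treats two models, which show that its assumption cannot be dropped and that its scaling cannot be improved. We conclude in Sec.~\ref{sec4}. Appendix~\ref{appA} proves the estimates used in Sec.~\ref{sec2}, and App.~\ref{appB} contains the calculations for the layered network.

\section{Reverse Cram\'er--Rao inequality for a NESS}
\label{sec2}

\subsection{Main result}

We make two assumptions. First, the system is a Markov jump process on a finite connected network with $M$ links. Second, the rate from state $i$ to state $j$ along link $\alpha$ obeys generalized detailed balance in the form
\begin{equation}
k_{ij}=c_\alpha\,\e^{\beta(E_i+F_{ij}/2)},\qquad c_\alpha=\nu_\alpha\e^{-\beta B_\alpha}.
\label{eqrates}
\end{equation}
Here $B_\alpha$ is a barrier, $\nu_\alpha$ is an attempt frequency, and $F_{ij}=-F_{ji}$ is the work done by the driving. These parameters and the energies $E_i$ are held fixed when $\beta$ varies, and $k_B=1$. The Arrhenius form of the conductance $c_\alpha$ is not a restriction, because only first derivatives appear below. For any differentiable $c_\alpha(\beta)$, one sets $B_\alpha=-\partial_\beta\ln c_\alpha$ and $\nu_\alpha=c_\alpha\e^{\beta B_\alpha}$ at the temperature of interest.

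A link is driven if $F_{ij}\neq0$, and a state is driven if it belongs to a driven link. Let $K$ be the number of driven states. Let $\cW$ be the largest absolute value of the work $\sum F_{ij}$ along a self-avoiding path or a simple cycle. For example, a single link driven by $F$ gives $K=2$ and $\cW=|F|$. The only kinetic quantity we need is
\begin{equation}
\Lambda\equiv\ln\frac{\max_\alpha\nu_\alpha}{\min_\alpha\nu_\alpha},
\end{equation}
which vanishes for a common attempt frequency.

The NESS distribution is $P_i$, brackets denote averages over it, and $\Ib\equiv\Var(\partial_\beta\ln P)$. As in Ref.~\cite{liu26}, we write $\phi_i\equiv\ln(P_i/P_i^{\rm eq})$ with $P_i^{\rm eq}\propto\e^{-\beta E_i}$. Up to a constant, $\partial_\beta\phi_i$ equals $\partial_\beta\ln P_i+E_i$. Hence
\begin{align}
\Delta&\equiv\RE+\Var(E)={\rm Cov}(E,\partial_\beta\phi),\label{eqDelta}\\
\cD&\equiv\Ib+2\RE+\Var(E)=\Var(\partial_\beta\phi).
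\end{align}
The quantity $\Delta$ is the violation of the equilibrium relation. Our main result is the second inequality in
\begin{equation}
\frac{\Delta^2}{\Var(E)}\le\cD\le\Gamma^2,
\label{eqmain}
\end{equation}
where
\begin{equation}
\Gamma\equiv\left(5+\tfrac32\Lambda\right)(K+1)^{2/3}M^{1/3}\,\cW .
\label{eqGamma}
\end{equation}
The first inequality is the CRB \eqref{eqCRB} after rearrangement. The second holds at any temperature and for any strength of the driving. The energy scale $\Gamma$ does not depend on the barriers, on the energies, or on how the links are arranged beyond $K$, $M$, and $\cW$.

Equation~\eqref{eqmain} has three consequences. First, the Fisher information can be eliminated,
\begin{equation}
\left|\RE+\Var(E)\right|\le\Gamma\sqrt{\Var(E)}.
\label{eqwindow}
\end{equation}
This relation bounds the response from both sides and becomes the equilibrium equality at $\cW=0$. In particular, heating raises the average energy whenever $\Var(E)>\Gamma^2$. Second, the triangle inequality for standard deviations gives
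\begin{equation}
\left|\sqrt{\Ib}-\sqrt{\Var(E)}\right|\le\Gamma ,
\end{equation}
which limits how much driving can improve a thermometer. Third, for $\Var(E)>\Gamma^2$ the saturation ratio $\eta_1\equiv|\RE|/\sqrt{\Var(E)\Ib}$ of Ref.~\cite{liu26} satisfies
\begin{equation}
1-\frac{\Gamma^2}{\Var(E)}\le\eta_1^2\le1 .
\end{equation}
This follows from $(1-\eta_1^2)\Var(E)=\min_\lambda\Var(E+\lambda\,\partial_\beta\ln P)\le\cD$.

We prove a sharper statement than Eq.~\eqref{eqmain}. With the stationary fluxes $q_{ij}\equiv P_ik_{ij}$, define
\begin{equation}
\cA\equiv\max\Big\{\max_{i,j}|\phi_i-\phi_j|,\ \max_{\rm links}\Big|\ln\frac{q_{ij}}{q_{ji}}\Big|\Big\}.
\end{equation}
Then, for any two states $a$ and $b$,
\begin{equation}
\beta\,|\partial_\beta(\phi_a-\phi_b)|\le(10+3\Lambda)(K+1)^{2/3}M^{1/3}\cA .
\label{eqpair}
\end{equation}
To recover Eq.~\eqref{eqmain}, we use the heat bound of Maes and Neto\v{c}n\'y \cite{maes13}. In our notation, it states that $(\phi_j-\phi_i)/\beta$ lies between the smallest and the largest work along self-avoiding paths from $i$ to $j$. Since $\ln(q_{ij}/q_{ji})=\beta F_{ij}-(\phi_j-\phi_i)$, it also bounds this logarithm by $\beta$ times the work around a simple cycle. Thus $\cA\le\beta\cW$. By Eq.~\eqref{eqpair}, all values of $\partial_\beta\phi$ then lie in an interval of length $2\Gamma$, so their variance is at most $\Gamma^2$.

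The proof also controls the responses to individual barriers,
\begin{equation}
x_\alpha\equiv\frac{\partial\ln(P_a/P_b)}{\partial\ln c_\alpha}.
\end{equation}
For arbitrary conductances, they obey
\begin{align}
\sum_\alpha|x_\alpha|^{3/2}&\le14\,(K+1)\,\cA^{3/2},\label{eqsumrule}\\
\sum_\alpha|x_\alpha|&\le6\,(K+1)^{2/3}M^{1/3}\cA .\label{eqsum1}
\end{align}
The closest earlier result is Ref.~\cite{owen20}. For a single driven link it gives $\sum_\alpha|x_\alpha|\le M\tanh(\beta|F|/4)$. Its bound for a uniform shift of several barriers is linear in the number of states on the boundary of the perturbed subgraph, and the bound of Ref.~\cite{owen23} is linear in the number of states with perturbed exit rates. Equation~\eqref{eqsumrule} contains no such factor. We have not optimized the constants, and at weak driving Eq.~\eqref{eqsum1} overtakes $M\tanh(\beta|F|/4)$ only beyond a few hundred links.

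\subsection{Proof and generalization to other thermodynamic parameters}

The proof turns the network into a unit mass that moves along a height coordinate. Fix $a\neq b$, and let the heights $h_i$ solve the Poisson equation
\begin{equation}
\sum_jq_{ij}(h_i-h_j)=\delta_{ia}-\delta_{ib}.
\label{eqPoisson}
\end{equation}
A solution exists because the right side sums to zero, and the maximum principle gives $h_b\le h_i\le h_a$. Stationarity means that
\begin{equation}
\sum_{i,j}q_{ij}(g_j-g_i)=0
\label{eqstat}
\end{equation}
for every function $g$. Differentiating this equation with respect to any parameter at fixed $g$, and then setting $g=h$, gives the standard perturbation formula \cite{schw68}
\begin{equation}
\partial\ln\frac{P_a}{P_b}=\sum_{i,j}q_{ij}(h_j-h_i)\,\partial\ln k_{ij}.
\label{eqresponse}
\end{equation}

We orient each link $\alpha=(i,j)$ so that $\ell_\alpha\equiv h_j-h_i\ge0$, and denote its current by $J_\alpha\equiv q_{ij}-q_{ji}$. Equation~\eqref{eqresponse} shows that $x_\alpha=J_\alpha\ell_\alpha$. Links with $\ell_\alpha=0$ have $x_\alpha=0$, and we leave them out of sums over $\alpha$. We write $\alpha\ni t$ if $h_i<t<h_j$, and we assign to the link at height $t$ the mass
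\begin{equation}
m_\alpha(t)\equiv q_{ij}(h_j-t)+q_{ji}(t-h_i).
\end{equation}
If $t\in(h_b,h_a)$ is not the height of a state, then
\begin{equation}
\sum_{\alpha\ni t}m_\alpha(t)=1,\qquad\sum_{\alpha\ni t}J_\alpha=0 .
\label{eqmass}
\end{equation}
To obtain the first identity, sum Eq.~\eqref{eqPoisson} over the states above $t$ and add Eq.~\eqref{eqstat} with $g_i=\max(h_i-t,0)$. Pairs of states on the same side of $t$ cancel, and each link that crosses $t$ leaves $m_\alpha(t)$. The second identity is the derivative of the first, since $\d m_\alpha/\d t=-J_\alpha$. Let $[\,\cdot\,]_\alpha$ denote the uniform average over $t\in[h_i,h_j]$. For every integrable function $g(t)$, the second identity implies
\begin{equation}
\sum_\alpha x_\alpha[g]_\alpha=\int_{h_b}^{h_a}\d t\,g(t)\sum_{\alpha\ni t}J_\alpha=0 .
\label{eqgauge}
\end{equation}
In particular, $\sum_\alpha x_\alpha=0$.

Next, we mark the heights of $a$, of $b$, and of the driven states. The marks cut $[h_b,h_a]$ into $n$ open intervals, which we call slabs, with $1\le n\le\min(K+1,M)$. Let $d(t)$ be the distance from $t$ to the nearest mark, and define the geometric means
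\begin{equation}
y_\alpha\equiv\exp[\ln m_\alpha]_\alpha,\qquad\zeta_\alpha\equiv\exp[\ln(d/\ell_\alpha)]_\alpha .
\end{equation}

These definitions remove the barriers from the thermal response. Equation~\eqref{eqrates} gives $\beta\partial_\beta\ln k_{ij}=\ln q_{ij}-\ln P_i-\ln\nu_\alpha$, which we insert in Eq.~\eqref{eqresponse}. By Eq.~\eqref{eqPoisson}, the term $-\ln P_i$ contributes $\ln(P_a/P_b)$. Since $m_\alpha/\ell_\alpha$ interpolates linearly between $q_{ij}$ and $q_{ji}$, the term $\ln q_{ij}$ contributes, for each link,
\begin{equation}
\ell_\alpha(q_{ij}\ln q_{ij}-q_{ji}\ln q_{ji})=x_\alpha\Big(1+\ln\frac{y_\alpha}{\ell_\alpha}\Big).
\end{equation}
Adding $\beta(E_a-E_b)$ to both sides and using Eq.~\eqref{eqgauge} with $g=\ln d-1$, we arrive at the exact identity
\begin{equation}
\beta\partial_\beta(\phi_a-\phi_b)=\phi_a-\phi_b+\sum_\alpha x_\alpha\ln\frac{y_\alpha\zeta_\alpha}{\nu_\alpha}.
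\label{eqidentity}
\end{equation}

It remains to bound the sum. If the marks strictly inside link $\alpha$ are at heights $h_i+\tau_s\ell_\alpha$, we set
\begin{equation}
\sigma_\alpha\equiv\sum_s2\min(\tau_s,1-\tau_s),\quad\omega_\alpha\equiv2\e^2(1+\sigma_\alpha)\zeta_\alpha .
\end{equation}
Appendix~\ref{appA} proves that $\omega_\alpha\ge1$ and that
\begin{align}
\sum_\alpha|x_\alpha|\,\sigma_\alpha&\le n\cA,\label{eqS1}\\
\sum_\alpha x_\alpha^2\,\omega_\alpha/y_\alpha&\le21\,n\cA^2,\label{eqS2}\\
\sum_\alpha|x_\alpha|\,y_\alpha&\le9\,n\cA .\label{eqS3}
\end{align}
The last two estimates are complementary: Eq.~\eqref{eqS2} limits the links of small mass, and Eq.~\eqref{eqS3} those of large mass. They play the roles of the second moment and the spread in the proof by Paterson \emph{et al.} that the overhang of a stack of blocks grows at most as the cube root of their number \cite{pate09}. We take the idea of combining two such quantities from that work.

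Since $|x_\alpha|^3\le(x_\alpha^2\omega_\alpha/y_\alpha)(|x_\alpha|y_\alpha)$, the Cauchy--Schwarz inequality gives $\sum_\alpha|x_\alpha|^{3/2}\le\sqrt{189}\,n\cA^{3/2}$, which proves Eq.~\eqref{eqsumrule}. H\"older's inequality then gives
\begin{equation}
\sum_\alpha|x_\alpha|\le6\,\Omega\cA,\qquad\Omega\equiv n^{2/3}M^{1/3},
\label{eqOmega}
\end{equation}
which proves Eq.~\eqref{eqsum1}.

Because $\sum_\alpha x_\alpha=0$, constants may be inserted in the logarithm of Eq.~\eqref{eqidentity}. We choose $y_*=\frac52(n/M)^{1/3}$ and $\nu_*=(\max_\alpha\nu_\alpha\,\min_\alpha\nu_\alpha)^{1/2}$, and write the sum as
\begin{equation}
\sum_\alpha x_\alpha\left(\ln\frac{y_\alpha\omega_\alpha}{y_*}-\ln(1+\sigma_\alpha)-\ln\frac{\nu_\alpha}{\nu_*}\right).
\end{equation}
In absolute value, the second term contributes at most $n\cA$ by Eq.~\eqref{eqS1}, and the third at most $3\Lambda\Omega\cA$ by Eq.~\eqref{eqOmega}. For the first term, we note that for $\rho>0$ and $\omega\ge1$,
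\begin{equation}
|\ln(\rho\omega)|\le\frac2\e\left(\sqrt{\omega/\rho}+\rho\right).
\end{equation}
Indeed, $\ln(\rho\omega)=2\ln\sqrt{\omega/\rho}+2\ln\rho$ and $-\ln(\rho\omega)\le2\ln\sqrt{\omega/\rho}$, while $\ln z\le z/\e$. We take $\rho=y_\alpha/y_*$. The Cauchy--Schwarz inequality and Eqs.~\eqref{eqS2} and \eqref{eqS3} then bound the first term by
\begin{equation}
\frac2\e\left(\sqrt{21\,nMy_*}+\frac{9n}{y_*}\right)\cA\le8\,\Omega\cA .
\end{equation}
Finally, $|\phi_a-\phi_b|\le\cA$ and $1\le n\le\Omega$. The four contributions add up to at most $(10+3\Lambda)\Omega\cA$. This proves Eq.~\eqref{eqpair}, and with it Eq.~\eqref{eqmain}.

Other conjugate pairs are simpler. Consider a chemical potential $\mu$ and particle numbers $N_i$, with $E_i$ replaced by $E_i-\mu N_i$ in Eq.~\eqref{eqrates} and in $P^{\rm eq}$. Suppose that the derivatives $\partial_\mu\ln c_\alpha$ lie in an interval of length $\delta$. Equation~\eqref{eqresponse} gives $\partial_\mu(\phi_a-\phi_b)=\sum_\alpha x_\alpha\partial_\mu\ln c_\alpha$. Using Eq.~\eqref{eqsum1} and $\sum_\alpha x_\alpha=0$, we obtain
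\begin{equation}
\frac{|\partial_\mu\langle N\rangle-\beta\Var(N)|}{\sqrt{\Var(N)}}\le\tfrac32\,\delta\,(K+1)^{2/3}M^{1/3}\beta\cW .
\end{equation}

\section{Case studies}
\label{sec3}

The two models in this section test whether the result can be improved. The first concerns the presence of $\Lambda$ in the bound, and the second its scaling.

\subsection{Three-state ring}

Take a ring of three states with unequal energies and one link driven by an arbitrarily small $F\neq0$. The same nonzero current $J$ flows through all three links, oriented around the ring. Let $s_i$ be any function with $\langle s\rangle=0$. If $\partial_\beta\ln P_i=s_i$, the current through $\alpha=(i,j)$ has the derivative
\begin{align}
\partial_\beta J_\alpha={}&-B_\alpha J+q_{ij}(s_i+E_i+F_{ij}/2)\nonumber\\
&-q_{ji}(s_j+E_j-F_{ij}/2).
\end{align}
We can choose each $B_\alpha$ to make this expression vanish, and adjust $\nu_\alpha$ so that the rates at the given temperature are unchanged. Then $s$ solves the differentiated master equation, and by uniqueness it equals $\partial_\beta\ln P$.

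The functions with zero mean form a plane, and the components of $s$ parallel and orthogonal to $E-\langle E\rangle$ are arbitrary. Therefore, at fixed $P$, $\Var(E)$, and $F$, every pair $(\RE,\Ib)$ allowed by the CRB occurs. Without information on how the rates depend on temperature, no inequality among these quantities is stronger than Eq.~\eqref{eqCRB}, however weak the driving. Equation~\eqref{eqmain} shows that the single number $\Lambda$ is enough information.

\subsection{Layered network}

Our second model amplifies a weak drive. Two terminal states are joined by a fast link with work $F>0$. All other links are undriven and form two arrays, each with about $L^2$ layers of width of order $L$. Each array connects a root state to both terminals. The barriers decrease steeply from layer to layer. As a result, the occupation of a root is set by the probability that a directed random walk through the array ends at a given terminal.

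The walk has no drift at the chosen temperature. A change of temperature biases each of its $\sim L^2$ steps, and so changes the exit probability at a rate of order $L$. The array has of order $L^3$ links, which is the origin of the exponent $1/3$. The same counting underlies the optimal stacks of Ref.~\cite{pate09b}, and detecting a small bias with a layered graph is known in computer science as the coin problem \cite{brod10}.

Appendix~\ref{appB} specifies this block and joins $r$ copies in series, so that $K=2r$ and $M\le9rL^3$. For every $r\ge1$, $L\ge18$, $\Lambda\ge0$, and $0<\beta F\le1$, it yields a network with
\begin{equation}
\frac{|\Delta|}{\sqrt{\Var(E)}}\ge\frac{1+\Lambda}{90}\,K^{2/3}M^{1/3}\,\frac{\cA}{\beta},
\label{eqlower}
\end{equation}
where $\cA$ is arbitrarily close to $\beta F$. Both signs of $\Delta$ occur. Hence Eq.~\eqref{eqpair} is optimal up to a universal factor, simultaneously in $\Lambda$, $K$, $M$, and $\cA\le1$.

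For one block, $\cW=F$, and the same construction saturates Eqs.~\eqref{eqmain} and \eqref{eqwindow} up to a constant. In this example $\beta^2\Var(E)\approx0.2$. Even with $\Lambda=0$, the response can be given the wrong sign as soon as $L\tanh(\beta F/2)>5$. Together with Eq.~\eqref{eqwindow}, this identifies a threshold. For one driven link, a common attempt frequency, and energy fluctuations of order $1/\beta$, the least driving that can make the average energy decrease upon heating scales as $\beta F\sim M^{-1/3}$.

The example also has $\sum_\alpha|x_\alpha|$ of order $M^{1/3}\beta F$. By H\"older's inequality, no sum rule independent of $M$ can therefore hold with an exponent smaller than the $3/2$ in Eq.~\eqref{eqsumrule}.

\section{Conclusion}
\label{sec4}

We have bounded from above the quantity that the CRB of Ref.~\cite{liu26} bounds from below. The outcome is a two-sided energy fluctuation--response relation for a NESS that needs neither the Fisher information nor the barriers. It fixes the sign of the response when the energy fluctuations exceed $\Gamma$, and it quantifies how close the CRB is to saturation. The worst violation grows as $M^{1/3}$, and a layered network attains this growth.

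The result has limits. It concerns finite jump networks, so it does not cover the continuous models in Ref.~\cite{liu26}, and Eq.~\eqref{eqlower} shows that no bound independent of size exists in our setting. For a many-body system with exponentially many links, additional structure such as locality would be needed for a useful estimate. We have shown optimality only for $\cA\le1$, and optimality in $K$ only for the form \eqref{eqpair} of the bound.

The best constants and the best dependence on strong driving remain open. It would also be interesting to know whether, in dense networks, the number of links can be replaced by the number of states.

\appendix

\section{Estimates for the proof of the main result}
\label{appA}

Let $\chi_\alpha=1$ for driven links and $\chi_\alpha=0$ otherwise. A prime restricts a sum to undriven links, and a dot denotes $\d/\d t$.

\subsection{Links that contain a mark}

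The inequality of arithmetic and geometric means and Eq.~\eqref{eqmass} give $y_\alpha\le[m_\alpha]_\alpha\le1$. The former also gives
\begin{equation}
\cA\ge\Big|\ln\frac{q_{ij}}{q_{ji}}\Big|=\int_{h_i}^{h_j}\frac{|J_\alpha|}{m_\alpha}\,\d t\ge\frac{|x_\alpha|}{y_\alpha}.
\label{eqxy}
\end{equation}

Now add up the masses at both ends of every slab. By Eq.~\eqref{eqmass}, the total is $2n$. A mark at relative position $\tau$ inside a link is the end of two slabs. Since $m_\alpha$ is linear and positive, its value there is at least $2\min(\tau,1-\tau)[m_\alpha]_\alpha$. In addition, the two endpoints of a driven link are marks, and they contribute $m_\alpha(h_i)+m_\alpha(h_j)=2[m_\alpha]_\alpha$. Hence
\begin{equation}
\sum_\alpha y_\alpha(\sigma_\alpha+\chi_\alpha)\le n .
\label{eqbudget}
\end{equation}
Equations~\eqref{eqxy} and \eqref{eqbudget} prove Eq.~\eqref{eqS1}.

To show that $\omega_\alpha\ge1$, rescale the link to $[0,1]$. Its interior marks cut it into pieces of lengths $\lambda_p$. On each piece, $d/\ell_\alpha$ is at least the distance to the ends of the piece, so
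\begin{equation}
\ln\zeta_\alpha\ge\sum_p\lambda_p\ln\frac{\lambda_p}{2\e}.
\end{equation}
Let $\gamma_p$ be the maximum of $\gamma(\tau)\equiv2\min(\tau,1-\tau)$ on piece $p$. One piece contains $\tau=1/2$ and has $\gamma_p=1$. Each of the others attains its maximum at a different mark. Thus $\sum_p\gamma_p\le1+\sigma_\alpha$. Jensen's inequality and $\int_0^1\ln\gamma\,\d\tau=-1$ give
\begin{align}
-\sum_p\lambda_p\ln\lambda_p&\le\ln\sum_p\gamma_p-\sum_p\lambda_p\ln\gamma_p\nonumber\\
&\le\ln(1+\sigma_\alpha)+1 .
\end{align}
Therefore $\zeta_\alpha\ge1/[2\e^2(1+\sigma_\alpha)]$, which is $\omega_\alpha\ge1$.

Conversely, if $\sigma_\alpha+\chi_\alpha>0$, the closed link contains a mark $\tau_0$. Then
\begin{equation}
\ln\zeta_\alpha\le\int_0^1\ln|\tau-\tau_0|\,\d\tau\le-1 .
\label{eqzetaup}
\end{equation}

\subsection{Convexity inside a slab}

Define $u_i\equiv P_i\e^{\beta E_i}$, with smallest and largest values $u_-$ and $u_+$. Then $\ln(u_+/u_-)\le\cA$, and $q_{ij}=c_\alpha u_i$ on undriven links. We also write $c_{ij}$ for $c_\alpha$. A state whose height lies inside a slab is undriven and differs from $a$ and $b$. At such a state, the master equation and Eq.~\eqref{eqPoisson} read
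\begin{equation}
\sum_jc_{ij}(v_j-v_i)=0
\label{eqharmonic}
\end{equation}
for $v=u$ and $v=h$, respectively. The same equation then holds for any linear combination $v$ of $u$ and $h$.

Let $v_\alpha(t)$ be the linear interpolation of $v$ along link $\alpha$, and let $w_\alpha\equiv c_\alpha\ell_\alpha$. On undriven links, $m_\alpha=w_\alpha u_\alpha$ and $J_\alpha=-w_\alpha\dot u_\alpha$. For a smooth convex function $g$, consider
\begin{equation}
\Psi(t)\equiv{\sum_{\alpha\ni t}}'w_\alpha\,g(v_\alpha(t)).
\label{eqPsi}
\end{equation}
When $t$ passes the height of some states inside a slab, $\Psi$ jumps by
\begin{equation}
\sum_{i:\,h_i=t}g(v_i)\sum_jc_{ij}(h_j-h_i)=0 .
\end{equation}
Its derivative jumps by
\begin{align}
&\sum_{i:\,h_i=t}g'(v_i)\sum_{j:\,h_j\neq t}c_{ij}(v_j-v_i)\nonumber\\
&\quad=\sum_{\substack{{\rm links}\ \{i,j\}\\h_i=h_j=t}}c_{ij}\,\big(g'(v_i)-g'(v_j)\big)(v_i-v_j)\ge0,
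\end{align}
where we used Eq.~\eqref{eqharmonic}. Hence $\Psi$ is convex on each slab, and as a measure,
\begin{equation}
\ddot\Psi\ge{\sum_{\alpha\ni t}}'w_\alpha\,g''(v_\alpha)\,\dot v_\alpha^2 .
\label{eqconvex}
\end{equation}
By uniform approximation, $\Psi$ is convex for nonsmooth convex $g$ as well. The choice $g=1$ shows that $w\equiv\sum'_{\alpha\ni t}w_\alpha$ is constant on each slab. By Eq.~\eqref{eqmass}, $w\le1/u_-$.

\subsection{Estimate for links of small mass}

We take $v=u$ and $g(u)=u\ln(u/u_-)-u+u_-$. With $z=\ln(u/u_-)$, we have $g(u)/u=z-1+\e^{-z}\le z^2/2$. Equation~\eqref{eqmass} then gives $0\le\Psi\le\cA^2/2$, and Eq.~\eqref{eqconvex} becomes $\ddot\Psi\ge\sum'_{\alpha\ni t}J_\alpha^2/m_\alpha$. On a slab $(t_1,t_2)$ the function $d(t)$ is a tent, so
\begin{equation}
\int_{t_1}^{t_2}d(t)\,\ddot\Psi\,\d t=\Psi(t_1)+\Psi(t_2)-2\Psi\Big(\frac{t_1+t_2}2\Big)\le\cA^2 ,
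\end{equation}
with one-sided limits at the ends. We sum over slabs and apply the inequality of arithmetic and geometric means on each link,
\begin{equation}
{\sum_\alpha}'\frac{x_\alpha^2\zeta_\alpha}{y_\alpha}\le{\sum_\alpha}'J_\alpha^2\ell_\alpha\Big[\frac{d}{m_\alpha}\Big]_\alpha\le n\cA^2 .
\end{equation}
Equations~\eqref{eqxy}, \eqref{eqbudget}, and \eqref{eqzetaup} give
\begin{equation}
\sum_\alpha(\sigma_\alpha+\chi_\alpha)\frac{x_\alpha^2\zeta_\alpha}{y_\alpha}\le\frac{n\cA^2}{\e}.
\end{equation}
Adding the last two inequalities and multiplying by $2\e^2$ proves Eq.~\eqref{eqS2}, since $2\e^2+2\e<21$.

\subsection{Estimate for links of large mass}

Fix a slab. At height $t$, we order the undriven links $\alpha\ni t$ by decreasing $u_\alpha(t)$ and assign to them consecutive intervals $I_\alpha\subset[0,w]$ of lengths $w_\alpha$. Let $V(s,t)$ be the integral from $0$ to $s$ of the step function that equals $u_\alpha(t)$ on $I_\alpha$. This Lorenz curve is a discrete analog of Baernstein's star function \cite{baer74}. It can be written as
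\begin{align}
V(s,t)&=\min_z\,\{sz+U(z,t)\},\\
U(z,t)&\equiv{\sum_{\alpha\ni t}}'w_\alpha\max(u_\alpha(t)-z,0),
\end{align}
where the minimum is attained at the value of the step function at $s$.

The function $U$ is convex in $z$ at fixed $t$. On a line $z=z_0+\lambda t$, it has the form \eqref{eqPsi} with $v=u-\lambda h$ and $g(v)=\max(v-z_0,0)$, so it is convex there too. Thus $U$ is jointly convex, and $V(s,t)$ is convex in $t$ for each $s$.

By Eq.~\eqref{eqmass}, $su_-\le V\le\min(su_+,1)$. The total variation of a convex function is at most twice the length of its range. Hence
\begin{equation}
\int_{t_1}^{t_2}|\partial_tV|\,\d t\le2\,\big(\min(su_+,1)-su_-\big).
\label{eqTV}
\end{equation}
Since $V$ is concave in $s$ and vanishes at $s=0$, we also have
\begin{equation}
\partial_sV\le\min(u_+,1/s).
\label{eqVs}
\end{equation}

For all but finitely many $t$, the set of links and their order can be taken locally constant. On $I_\alpha$ we then have $\partial_sV=u_\alpha$, and $\partial_tV$ is an affine function of $s$ with slope $\dot u_\alpha$. The absolute value of such a function integrates over $I_\alpha$ to at least $w_\alpha^2|\dot u_\alpha|/4$. Therefore
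\begin{equation}
m_\alpha|J_\alpha|=u_\alpha w_\alpha^2|\dot u_\alpha|\le4\int_{I_\alpha}\partial_sV\,|\partial_tV|\,\d s .
\end{equation}
We sum over links, integrate over the slab, and use Eqs.~\eqref{eqTV} and \eqref{eqVs} with $w\le1/u_-$,
\begin{align}
\int_{t_1}^{t_2}\d t\,{\sum_{\alpha\ni t}}'m_\alpha|J_\alpha|
&\le8\int_0^{1/u_+}u_+(u_+-u_-)\,s\,\d s\nonumber\\
&\quad+8\int_{1/u_+}^{1/u_-}\Big(\frac1s-u_-\Big)\d s\nonumber\\
&=8\ln\frac{u_+}{u_-}-4\Big(1-\frac{u_-}{u_+}\Big).
\end{align}
The right side is at most $8\cA$. Summing over slabs gives $\sum'_\alpha|x_\alpha|[m_\alpha]_\alpha\le8n\cA$, and $y_\alpha\le[m_\alpha]_\alpha$. For driven links, Eqs.~\eqref{eqxy} and \eqref{eqbudget} with $y_\alpha\le1$ give $\sum_\alpha\chi_\alpha|x_\alpha|y_\alpha\le n\cA$. This proves Eq.~\eqref{eqS3}.

\section{Calculations for the layered network}
\label{appB}

\subsection{Definition of a block}

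We specify the attempt frequencies and the conductances at an inverse temperature $\beta_0$. These fix the barriers, and $c_\alpha(\beta)=\nu_\alpha(c_\alpha(\beta_0)/\nu_\alpha)^{\beta/\beta_0}$. Since $q_{ij}=c_\alpha u_i\e^{\beta F_{ij}/2}$, the ratios $u_i/u_j=\e^{\phi_i-\phi_j}$ do not depend on the energies, which we choose last.

The states of an array are labeled $(z,l)$, and its root is $(0,0)$. A state with $|z|<L$ and $l<L^2$ is called inner. It is linked to $(z+2,l+1)$ with conductance $R^l/3$ and to $(z-1,l+1)$ with conductance $2R^l/3$, where $R$ is a large parameter. The array consists of all states reached from the root in this way. Those that are not inner are called exits, and they have $-L\le z\le L+1$. An exit $(z,l)$ is linked to the terminal $\oplus$ with conductance $R^l\theta_z$ and to the terminal $\ominus$ with conductance $R^l(1-\theta_z)$, where
\begin{equation}
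\theta_z\equiv\frac12+\frac{z}{2L+4}.
\end{equation}

A block consists of two such arrays that share the terminals, with $\oplus$ and $\ominus$ exchanged in the second. We call their roots $a$ and $b$. The link between the terminals has conductance $R^{L^2+1}$ and work $F$ from $\ominus$ to $\oplus$. The links that raise $z$ by $2$ have $\nu_\alpha=\e^\Lambda$, and all others have $\nu_\alpha=1$. Each array state has two forward links, so a block has at most $4(2L+2)(L^2+1)+1\le9L^3$ links for $L\ge18$.

\subsection{Response of a block}

We normalize $u_\ominus=1$ and drop the redundant master equation at $\ominus$. We divide the equation at $(z,l)$ by $R^{l\beta/\beta_0}$, and the one at $\oplus$ by $R^{(L^2+1)\beta/\beta_0}$. The coefficients are then polynomials in $\epsilon\equiv R^{-\beta/\beta_0}$ whose coefficients are smooth in $\beta$ and independent of $R$.

At $\epsilon=0$, the equations state that $u_\oplus=\e^{\beta F}$ and that each remaining $u_i$ is the weighted mean over its two forward neighbors. This system is triangular and nonsingular, so the solution is smooth in $(\epsilon,\beta)$ near $\epsilon=0$. At $\beta_0$, we have $\beta\partial_\beta\epsilon=-R^{-1}\ln R\to0$. The limit $R\to\infty$ therefore commutes with $\partial_\beta$. In this limit,
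\begin{equation}
\phi_a-\phi_b=\ln\frac{1+(\e^{\beta F}-1)\Theta}{1+(\e^{\beta F}-1)(1-\Theta)},
\end{equation}
where $\Theta(\beta)$ is the probability that the forward walk from $a$ ends at $\oplus$.

At $\beta_0$, the walk makes steps $+2$ and $-1$ with probabilities $1/3$ and $2/3$. The steps have mean $0$ and variance $2$. A walk from $(z,l)$ thus ends at $\oplus$ with probability $\theta_z$. In particular $\Theta=1/2$, so that $\phi_a=\phi_b$ and
\begin{equation}
\partial_\beta(\phi_a-\phi_b)=4\tanh(\beta F/2)\,\partial_\beta\Theta .
\label{eqblock}
\end{equation}

The derivative of $\Theta$ is a sum over states. Each term is the probability to visit the state, times the derivative of its branching probability, times the difference of $\theta$ between its two successors. At an inner state, $\beta\partial_\beta$ of the probability to step upward is $-\frac29(\ln2+\Lambda)$, and the difference is $3/(2L+4)$. The exit contributes the average of $\theta_z(1-\theta_z)\ln[\theta_z/(1-\theta_z)]$, whose absolute value is at most $1/4$. With $T$ the mean number of inner states visited,
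\begin{equation}
-\beta\partial_\beta\Theta\ge\frac{(\ln2+\Lambda)\,T}{3(L+2)}-\frac14 .
\end{equation}

Let $p$ be the probability to exit with $|z|\ge L$. Otherwise the walk takes $L^2$ steps, so $T\ge(1-p)L^2$. The mean of $z^2$ at the exit is $2T$ by optional stopping, so $2T\ge pL^2$. Together these give $T\ge L^2/3$. For $L\ge18$, it follows that
\begin{equation}
-\beta\partial_\beta\Theta\ge\frac{(\ln2+\Lambda)L}{10}-\frac14\ge\frac{(1+\Lambda)L}{20}.
\label{eqTheta}
\end{equation}
The coefficient of $\Lambda$ in $\beta\partial_\beta(\phi_a-\phi_b)$ is minus the sum of $x_\alpha$ over the upward links. The same calculation therefore gives $\sum_\alpha|x_\alpha|\ge\frac25L\tanh(\beta F/2)$.

\subsection{Blocks in series}

We join $r$ blocks by identifying the root $b$ of each with the root $a$ of the next. Rescaled copies of the solution for one block satisfy all master equations, so the differences of $\phi$ add at every temperature. Let $a$ and $b$ now be the two ends of the chain. For $R\to\infty$, Eqs.~\eqref{eqblock} and \eqref{eqTheta} give $\phi_a=\phi_b$ and
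\begin{equation}
\beta\,|\partial_\beta(\phi_a-\phi_b)|\ge\tfrac15(1+\Lambda)\,rL\tanh(\beta F/2).
\end{equation}
In the same limit, all blocks have the same values of $\phi$, which span an interval of length $\beta F$, and the driven links have $q_{ij}/q_{ji}\to1$. Hence $\cA\to\beta F$.

Finally, we choose $\beta(E_a-E_b)=\pm1$ and let all other energies grow without bound. The barriers can be kept above the energies by a common shift, which only rescales time. The states $a$ and $b$ then carry all the probability, and Eq.~\eqref{eqDelta} gives
\begin{equation}
\beta\sqrt{\Var(E)}\to\kappa,\qquad\frac{\Delta}{\sqrt{\Var(E)}}\to\pm\kappa\,\partial_\beta(\phi_a-\phi_b),
\end{equation}
where $\kappa\equiv\sqrt{P_aP_b}=1/(2\cosh\frac12)>0.44$. For $r=1$ and $\Lambda=0$, one of the two signs gives $\Delta>\Var(E)$, that is $\RE>0$, whenever $L\tanh(\beta F/2)>5$.

For $\beta F\le1$, we have $\tanh(\beta F/2)\ge0.46\,\beta F$. From $K=2r$ and $M\le9rL^3$, we also have $rL\ge K^{2/3}M^{1/3}/36^{1/3}$. Since $0.44\times0.46/(5\times36^{1/3})>1/90$, Eq.~\eqref{eqlower} holds for sufficiently large but finite $R$ and energies.

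\end{document}
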